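\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\def\bC{\mathbf{C}}
\def\Qp{\mathbb{Q}_p}
\def\Qpb{\overline{\mathbb{Q}}_p}
\def\OO{\mathscr{O}}
\def\PP{\mathbb{P}}
\def\wt{\widetilde}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{secnumber}[theorem]{}
\newtheorem{question}[theorem]{Question}
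\numberwithin{equation}{theorem}

\title{A Torelli theorem for $p$-adic uniformizing representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $\ge 2$ over $\Qpb$. To suitable liftings of $C$, Xu and Zhu attached a uniformizing representation of the geometric fundamental group and a Hodge--Tate map to $\PP^1$. We show that the lifting can be chosen so that the image $\Gamma\subset\SL_2(\mathbb{C}_p)$ of this representation determines $C$. A smooth projective variety over $\Qpb$ then maps onto $C$ if and only if it carries a $\Gamma$-local system of non-zero degree with nilpotent Higgs field. If $C$ is not hyperelliptic, the Hodge--Tate map embeds $C(\Qpb)$ in $\Gamma\backslash\PP^1(\mathbb{C}_p)$. Using three liftings, we present every non-hyperelliptic curve over $\mathbb{C}_p$ as the quotient of a closed subset of $(\PP^1)^3$ by a compact group.
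\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on complex and $p$-adic uniformization}

\begin{secnumber}\label{sss:complex}
Let $X$ be a compact Riemann surface of genus $\ge2$ with a theta characteristic $L$. Hitchin \cite[\S~11]{Hit87} recovered the uniformization $X=\Gamma\backslash\mathfrak H$ from the \textit{uniformizing Higgs bundle} $L^{-1}\oplus L$, whose Higgs field is the isomorphism $L\simeq L^{-1}\otimes\Omega_X$. The associated representation has three properties which account for its name.
\begin{enumerate}
\item[(a)] Its image $\Gamma\subset\SL_2(\mathbb R)$ determines $X$.
\item[(b)] A weight one variation of Hodge structure with monodromy in $\Gamma$ on a variety $Y$ gives a morphism $Y\to X$.
\item[(c)] Its period map embeds the universal cover of $X$ in $\PP^1(\mathbb C)$.
\end{enumerate}
The goal of this article is to prove $p$-adic versions of these properties.
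\end{secnumber}

\begin{secnumber}
Let $\bC=\mathbb C_p$, and let $C$ be a smooth projective curve of genus $g\ge2$ over $\bC$ with a theta characteristic $L$. By a \textit{lifting} of $C$ we mean a flat lifting over $\mathrm B_{\mathrm{dR}}^+/\xi^2$. Liftings form an affine space of dimension $3g-3$ over $\bC$, and the $p$-adic Simpson correspondence \cite{Fal05,Heu25,HX24} depends on the choice of one of them. Xu and Zhu \cite[Theorems 1.2.1 and 1.2.4]{XZ} proved that for some lifting the uniformizing Higgs bundle comes from a representation
\[
\rho:\pi_1(C)\longrightarrow\SL_2(\bC),
\]
which we call the \textit{uniformizing representation} of this lifting. On the cover $\wt C_\rho$ trivializing $\rho$, they constructed a surjective equivariant Hodge--Tate map $\pi_{\HT}:\wt C_\rho\to\PP^1$.

The image of $\rho$ is compact and $\pi_{\HT}$ is onto. So there is no domain of discontinuity from which to rebuild $C$, and one may ask how much of the curve has been retained.
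\end{secnumber}

\begin{question}\label{q:intro}
Can $C$ be recovered from a uniformizing representation, or from its Hodge--Tate map?
\end{question}

The uniformization of Mumford \cite{Mum72} recovers the curve from a group, but it requires totally degenerate reduction. Mochizuki \cite{Moc96} and Lan--Sheng--Yang--Zuo \cite{LSYZ} construct analogues of the Fuchsian representation under ordinarity hypotheses. Iovita--Morrow--Zaharescu \cite{IMZ} uniformize the algebraic points of certain abelian varieties with good reduction by $p$-adic periods. Mochizuki's anabelian theorem \cite{Moc99} recovers a hyperbolic curve from its pro-$p$ fundamental group together with the Galois action. Q.~Wang \cite{Wang} proved a complex analogue of that theorem, and suggested studying $p$-adic uniformizing local systems from the anabelian point of view. In our results no Galois action is given, and the fundamental group is replaced by a group of $2\times2$ matrices.

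\subsection{Main results: the Torelli theorem and the Hodge--Tate map}

We call a $\bC$-representation of the geometric fundamental group of a smooth projective variety \textit{nilpotent} if its Higgs field is nilpotent. This condition involves no choices (\ref{sss:canonical}). Uniformizing representations are nilpotent.

Let $\Gamma$ be a quotient of $\pi_1(C)$ with $\rH^1(\Gamma,\Qp)=\rH^1(C,\Qp)$. Choose a symplectic basis $(u_i,v_i)$ of this space and put
\[
\vartheta=\frac1g\sum_{i=1}^g u_i\cup v_i\in\rH^2(\Gamma,\Qp).
\]
This class does not depend on the basis. A homomorphism $\varphi:\pi_1(Y)\to\Gamma$ has \textit{non-zero degree} if $\int_{Y'}\varphi^*\vartheta\ne0$ for some smooth projective curve $Y'$ mapping to $Y$. If $\varphi$ comes from a morphism $Y\to C$, this integral is the degree of $Y'\to C$.

Our first result answers Question~\ref{q:intro} for every $p$ and every type of reduction.

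\begin{theorem}\label{t:one}
Let $C$ be a smooth projective curve of genus $g\ge2$ over $\Qpb$. There is a non-empty open set $U$ of liftings of $C_{\bC}$, each of which has a uniformizing representation $\rho$. For all liftings in a dense $G_\delta$ subset of $U$, the image $\Gamma\subset\SL_2(\bC)$ of $\rho$ satisfies $\rH^1(\Gamma,\Qp)=\rH^1(C,\Qp)$ and has the following properties.

\textnormal{(i)} Up to isomorphism, $C$ is the only smooth projective curve of genus $\le2g-2$ over $\Qpb$ which has a nilpotent representation whose image is an open subgroup of $\Gamma$. In particular, $\Gamma$ determines $C$: it is the unique curve of least genus over $\Qpb$ having a uniformizing representation with image $\Gamma$.

\textnormal{(ii)} A smooth projective variety $Y$ over $\Qpb$ admits a non-constant morphism to $C$ if and only if there is a nilpotent representation $\varphi:\pi_1(Y)\to\Gamma$ of non-zero degree. For each such $\varphi$ there is a non-constant $f:Y\to C$ such that $\varphi^*=rf^*$ on $\rH^1(C_{\bC},\OO)$ for some $r\in\mathbb Q^\times$. It is unique, up to the hyperelliptic involution if there is one.

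\textnormal{(iii)} The map $C(\Qpb)\to\Gamma\backslash\PP^1(\bC)$ induced by $\pi_{\HT}$ is injective, except that it may identify Weierstrass points with one another when $C$ is hyperelliptic.
\end{theorem}

Some condition on the lifting is needed: assertion (i) fails for the canonical liftings of some \'etale covers of Shimura curves (\ref{sss:shimura}). In (ii), we do not claim that $\varphi$ is conjugate to $\rho\circ f_*$.

With finitely many liftings we can treat all curves over $\bC$, and all of their points. The set $U$ is defined for any such curve. A $k$-tuple in $U^k$ gives a homomorphism $\rho:\pi_1(C)\to\SL_2(\bC)^k$ with image $\Gamma$, a $\Gamma$-cover $\wt C_\rho\to C$, and a map $\pi_{\HT}:\wt C_\rho\to(\PP^1)^k$. Let $\mathfrak H$ be the image of $\pi_{\HT}$ in the Berkovich space of $(\PP^1)^k$. It is closed and $\Gamma$-stable.

\begin{theorem}\label{t:many}
Let $C$ be a smooth projective curve of genus $g\ge2$ over $\bC$, and let $k\ge3$. The following holds for all tuples in a dense $G_\delta$ subset of $U^k$.

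\textnormal{(i)} Suppose $k\ge3g-1$. If $C'$ is a smooth projective curve of genus $g$ over $\bC$, and $\pi_1(C')\to\Gamma$ has open image and nilpotent components, then $C'\simeq C$.

\textnormal{(ii)} If $C$ is not hyperelliptic, then $\pi_{\HT}$ induces a homeomorphism
\[
C^{\mathrm{Berk}}\xrightarrow{\ \sim\ }\Gamma\backslash\mathfrak H.
\]

\textnormal{(iii)} Let $\bC'/\bC$ be complete and algebraically closed. If two points of $\wt C_\rho(\bC')$ not lying over $C(\bC)$ have the same image under $\pi_{\HT}$, they differ by an element of $\Gamma\cap\{\pm1\}$.
\end{theorem}

Here is the plan of the proof. The affine space of liftings has a projective completion, and the theta divisor of $C$ maps rationally to the hyperplane at infinity. Near this locus the uniformizing representations form an analytic family, in which they degenerate to sums $\chi\oplus\chi^{-1}$ of characters. Suppose that the whole family stays nilpotent after composition with a homomorphism $\varphi$ from the fundamental group of a curve $Y$. The derivative of the Higgs field at $\chi\oplus\chi^{-1}$ is then a nilpotent matrix of twisted differentials on $Y$. This forces the line bundle of $\chi^2\circ\varphi$, which is a priori transcendental, to be supported on the zeros of a known differential. As $\chi$ moves, we obtain a relation between abelian integrals on $Y$ and on $C$, and monodromy turns this relation into a morphism $Y\to C$. Finally, a dimension count in Berkovich spaces shows that nilpotence at a generic lifting implies nilpotence on the whole family.

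The idea of working near strictly semi-stable extensions is that of \cite{XZ}. The use of the theta divisor is in the tradition of the proofs of Torelli's theorem by Weil \cite{Wei57} and Andreotti \cite{And58}, and of the work of Lie and Wirtinger on abelian relations (see \cite[Chapter 4]{PP}).

\subsection{Structure of the article}

In \S~\ref{s:higgs} we compute the Higgs field of a family of representations to first order. Section~\ref{s:relations} concerns algebraic curves only, and produces a morphism from an abelian relation. In \S~\ref{s:torelli} we construct the family, define generic liftings, and prove Theorem~\ref{t:one}(i), (ii) and Theorem~\ref{t:many}(i). The assertions on the Hodge--Tate map are proved in \S~\ref{s:HT}.

Varieties are connected and homomorphisms are continuous. We trivialize Tate twists and omit base points. The fundamental group and the $v$-vector bundles of a variety over $\Qpb$ are those of its base change to $\bC$. Polydiscs are closed, with radii in $|\bC^\times|$.

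\section{Complement on the canonical Higgs field}\label{s:higgs}

\subsection{The Higgs field of a family of representations}

\begin{secnumber}\label{sss:canonical}
Let $X$ be smooth over a perfectoid space $T$ over $\bC$; the case $T=\Spa(\bC)$ is allowed. Let $\nu:X_v\to X_{\text{\'et}}$ be the projection. For a vector bundle $E$ on $X$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:HT}
0\to\rH^1(X,E)\to\rH^1_v(X,\nu^*E)\xrightarrow{\HT}\rH^0(X,E\otimes\Omega_{X/T}).
\end{equation}
Every $v$-vector bundle $V$ on $X$ has a \textit{canonical Higgs field} $\theta_V:V\to V\otimes\nu^*\Omega_{X/T}$, by \cite{RC} and \cite[\S~3]{HX24}. It has the following properties.
\begin{enumerate}
\item[(a)] It is functorial in $V$, and compatible with tensor products and with pullback along morphisms of such spaces.
\item[(b)] It vanishes if and only if $V\simeq\nu^*E$ for a vector bundle $E$.
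\item[(c)] If $V$ is an extension of $\nu^*E_2$ by $\nu^*E_1$ with class $u$, then $\theta_V$ is induced by $\HT(u):E_2\to E_1\otimes\Omega_{X/T}$.
\end{enumerate}
Property (c) is read off in a toric chart $(T_i)$. There the generators $\gamma_i$ of the Galois group act by matrices $\left(\begin{smallmatrix}1&u_i\\0&1\end{smallmatrix}\right)$, and we have $\theta_V=\sum\log\gamma_i\cdot d\log T_i$ and $\HT(u)=\sum u_i\,d\log T_i$. Here and in Lemma~\ref{l:derivative} we ignore a universal sign, which plays no role.

If $X$ is proper over $\bC$, then $\theta_V$ has the same characteristic polynomial as the Higgs bundle attached to $V$ by the $p$-adic Simpson correspondence, by the construction in \cite{Heu25}.
\end{secnumber}

\begin{secnumber}\label{sss:reps}
Let $Y$ be smooth and projective over $\bC$, with universal pro-finite-\'etale cover $\wt Y$. By the primitive comparison theorem and the Hodge--Tate spectral sequence \cite[\S~3]{Sch13}, the sequence \eqref{eq:HT} for $E=\OO$ becomes
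\begin{equation}\label{eq:HTfil}
0\to\rH^1(Y,\OO)\to\Hom(\pi_1(Y),\bC)\xrightarrow{\HT}\rH^0(Y,\Omega_Y)\to0.
\end{equation}
If $Y$ is a curve, the subspace $\rH^1(Y,\OO)$ is isotropic for the cup product, because $\rH^2(Y,\OO)=0$.

For $\rho:\pi_1(Y)\to\GL_n(\bC)$, let $V_\rho$ be the sheaf of functions $s:\wt Y\to\OO^{\oplus n}$ with $s(\gamma\wt y)=\rho(\gamma)s(\wt y)$. The functor $\rho\mapsto V_\rho$ is fully faithful \cite[\S~1.1]{Heu25}. Write $\theta_\rho$ for the canonical Higgs field of $V_\rho$. A point $\wt y\in\wt Y(\bC)$ over $y$ trivializes the fiber of $V_\rho$ at $y$, and so gives a matrix $\theta_\rho(\wt y)$ of cotangent vectors. If $\rho$ has values in $\SL_2$, then $\theta_\rho$ has trace zero. In this case $\rho$ is nilpotent if and only if $\det\theta_\rho\in\rH^0(Y,\Sym^2\Omega_Y)$ vanishes.

A \textit{family} over a polydisc $B$ is a homomorphism $\pi_1(Y)\to\GL_n(\OO(B))$. It defines a $v$-vector bundle on $Y\times B$. By \ref{sss:canonical}(a), the matrix $\theta_{\rho_e}(\wt y)$ of its member $\rho_e$ is an analytic function of $e\in B$.
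\end{secnumber}

\subsection{First-order deformations and characters}

\begin{lemma}\label{l:derivative}
Let $(\rho_t)$ be a family over a disc centered at $0$, with $V_{\rho_0}=\nu^*E$. Let $u\in\rH^1_v(Y,\nu^*\mathscr End(E))$ be the class of the cocycle $\gamma\mapsto\frac{d}{dt}\rho_t(\gamma)|_{t=0}\cdot\rho_0(\gamma)^{-1}$. Then for every $\wt y\in\wt Y(\bC)$,
\[
\theta_{\rho_t}(\wt y)=t\,\HT(u)(\wt y)+O(t^2).
\]
\end{lemma}

\begin{proof}
Consider the family
\[
\varrho_t=\begin{pmatrix}\rho_t&(\rho_t-\rho_0)/t\\0&\rho_0\end{pmatrix}.
\]
For $t\ne0$, it is the conjugate of $\rho_t\oplus\rho_0$ by $\left(\begin{smallmatrix}1&-1/t\\0&1\end{smallmatrix}\right)$. As $\theta_{\rho_0}=0$, the upper right block of $\theta_{\varrho_t}(\wt y)$ equals $\theta_{\rho_t}(\wt y)/t$. At $t=0$ we have the extension of $\rho_0$ by itself with class $u$, so this block is $\HT(u)(\wt y)$ by \ref{sss:canonical}(c). The block is analytic in $t$, and the lemma follows.
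\end{proof}

For an abelian variety $J$ over $\bC$, every point of $J(\bC)$ has positive multiples arbitrarily close to zero. Hence the logarithm extends to a locally analytic homomorphism $\log:J(\bC)\to\Lie J$. We identify $\Lie\Pic^0(Y)$ with $\rH^1(Y,\OO)$.

\begin{lemma}\label{l:character}
Let $\chi:\pi_1(Y)\to\bC^\times$ be a character.

\textnormal{(i)} We have $\theta_\chi=0$ if and only if $\log\chi\in\rH^1(Y,\OO)$.

\textnormal{(ii)} Suppose that this holds and that $Y$ is a curve. Then $V_\chi=\nu^*N$ for a line bundle $N$ of degree zero, and $\log N=\log\chi$.
\end{lemma}

\begin{proof}
This is part of the rank one theory \cite{Heu24}. We give a proof because its formulas are used in \S~\ref{s:HT}. Replacing $\chi$ by a power, we may assume that $\chi=\exp(c)$ with $c$ as small as we like.

(i) The function $t\mapsto\theta_{\exp(tc)}$ is analytic and additive, so it is linear. By Lemma~\ref{l:derivative} it equals $t\,\HT(c)$.

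(ii) Cover $Y$ by finitely many affinoids $Y_i$, with preimages $\wt Y_i\subset\wt Y$. For $c\in\rH^1(Y,\OO)$, the $\OO$-torsor defined by $c$ is trivial on $Y_i$. So there are bounded functions $F_i$ on $\wt Y_i$ with $F_i(\gamma\wt y)=F_i(\wt y)+c(\gamma)$. We choose them to depend linearly on $c$. The differences $F_i-F_j$ form a \v Cech cocycle for this torsor. For small $c$, the function $\exp(F_i)$ is a basis of $V_\chi$ on $Y_i$, and the transition functions are $\exp(F_i-F_j)$. Thus $N=\exp(c)$.
\end{proof}

Conversely, every line bundle of degree zero on a curve comes from a character \cite[Theorem 12]{DW05}, \cite[Theorem 1.1]{Heu24}.

\section{Abelian relations and morphisms of curves}\label{s:relations}

From now on, $C$ is a smooth projective curve of genus $g\ge2$ over $\bC$ with a theta characteristic $L$. Let $P=|\Omega_C|$ be the canonical system and $\kappa:C\to P^\vee$ the canonical map. If $C$ is hyperelliptic, $\iota$ denotes its hyperelliptic involution.

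\subsection{An open subset of the theta divisor}

\begin{secnumber}\label{sss:Sigma}
If $D\in\Sym^{g-1}C$ satisfies $h^0(D)=1$, then up to a scalar there is a unique non-zero differential $\omega_D$ vanishing on $D$. Let $\Sigma\subset\Sym^{g-1}C$ be the open set of those $D$ for which $h^0(D)=1$ and $\omega_D$ has simple zeros. For $D\in\Sigma$ we put
\[
M_D=L^{-1}(D),\qquad D'=\dv(\omega_D)-D.
\]
Then $\deg M_D=0$, and $D'\in\Sigma$ by Riemann--Roch.

Let $\omega$ be a differential with simple zeros. Their images under $\kappa$ span the hyperplane defined by $\omega$, and any $g-1$ of them with independent images form a point of $\Sigma$. Hence $\Sigma$ is non-empty, and $D\mapsto\omega_D$ is an \'etale map $\Sigma\to P$.
\end{secnumber}

\begin{prop}\label{p:relation}
Let $Y$ be a smooth projective curve over $\bC$, and let
\[
\alpha:\rH^1(C,\OO)\to\rH^1(Y,\OO),\qquad\beta:\rH^0(C,\Omega_C)\to\rH^0(Y,\Omega_Y)
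\]
be non-zero linear maps. Let $W\subset\Sigma(\bC)$ be non-empty and open for the $p$-adic topology. Suppose that for each $D\in W$ with $\beta(\omega_D)\ne0$, there is a divisor $\Delta$ of degree zero on $Y$ such that
\[
-\dv\beta(\omega_D)\le\Delta\le\dv\beta(\omega_D),\qquad\log\OO(\Delta)=2\alpha(\log M_D).
\]
Then $\alpha=rf^*$ for a non-constant morphism $f:Y\to C$ and some $r\in\mathbb Q^\times$.
\end{prop}

\subsection{Proof of Proposition~\ref{p:relation}}

\begin{secnumber}\label{sss:cover}
Let $F=\bC(P)$ and let $\omega$ be the generic member of $P$. Over $\overline F$, write
\[
\dv\omega=x_1+\dots+x_{2g-2},\qquad\dv\beta(\omega)=Z+y_1+\dots+y_s.
\]
Here $Z$ is the fixed part of the linear system defined by $\beta$. Its moving part gives a morphism $h:Y\to P^\vee$, and the $y_j$ form the preimage of the hyperplane $\omega$. For now $s=0$ is allowed. By Bertini's theorem, the $x_i$ are distinct, the $y_j$ are distinct, and none of them is defined over $\bC$.

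These points generate a finite Galois extension $F'/F$, with group $\mathfrak G$. It is the function field of a variety $P'$, finite \'etale over a dense open subset of $P$. We shrink this subset so that the $x_i$ and $y_j$ are morphisms from $P'$, and so that $\beta(\omega)\neq0$ and both formulas hold at each point. We number the $x_i$ so that $D=x_1+\dots+x_{g-1}$ defines a dominant map $P'\to\Sigma$. Then $(x_1,\dots,x_{g-1}):P'\to C^{g-1}$ is dominant. For $0\ne\zeta\in\rH^0(C,\Omega_C)$, this and Abel's theorem give
\begin{equation}\label{eq:abel}
\sum_{i=1}^{g-1}x_i^*\zeta\ne0,\qquad\sum_{i=1}^{2g-2}x_i^*\zeta=0.
\end{equation}
\end{secnumber}

\begin{secnumber}
We first obtain an algebraic identity. Choose a polydisc $W'\subset P'$ whose $\bC$-points map into $W$. There are finitely many expressions $\Delta=Z'+\sum m_jy_j$ of degree zero with $-Z\le Z'\le Z$ and $m_j\in\{0,\pm1\}$. After shrinking $W'$, each of the functions $\log\OO(\Delta)-2\alpha(\log M_D)$ is analytic on $W'$. At every $\bC$-point one of them vanishes. Since $\OO(W')$ is a domain, one of them vanishes identically.

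We identify regular differentials on a curve with invariant differentials on its Jacobian, and let $\alpha^t$ be the transpose of $\alpha$. Differentiating the vanishing function gives
\begin{equation}\label{eq:relation}
\sum_{j=1}^sm_j\,y_j^*\eta=2\sum_{i=1}^{g-1}x_i^*(\alpha^t\eta)\qquad\text{for all }\eta\in\rH^0(Y,\Omega_Y).
\end{equation}
Both sides are algebraic, so \eqref{eq:relation} holds in $\Omega_{F'/\bC}$.
\end{secnumber}

\begin{secnumber}
Next we construct $f$. Choose $\eta$ with $\zeta=\alpha^t\eta\ne0$. Put $I=\{x_i\}$ and $I'=\{y_j\}$, and consider the $\mathfrak G$-equivariant maps
\[
\bC[I]\to\Omega_{F'/\bC},\quad x\mapsto x^*\zeta,\qquad\qquad\bC[I']\to\Omega_{F'/\bC},\quad y\mapsto y^*\eta.
\]
By \eqref{eq:abel} and \eqref{eq:relation}, their images have non-zero intersection. In particular $s>0$, so $h$ is non-constant. By semisimplicity, there is a non-zero equivariant map $\bC[I]\to\bC[I']$ which factors through the image of the first map. Its matrix is a non-zero $\mathfrak G$-invariant function $\mu$ on $I\times I'$, and $\sum_x\mu(x,y)=0$ by \eqref{eq:abel}. If $C$ is hyperelliptic, then $\iota^*\zeta=-\zeta$, and so $\mu(\iota x,y)=-\mu(x,y)$.

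Let $O\subset I\times I'$ be the set of pairs with $\kappa(x)\ne h(y)$. It is the geometric generic fiber over $P$ of the variety
\[
\{(x,y,\omega)\in C\times Y\times P\ :\ \kappa(x)\ne h(y),\ \text{both lie on the hyperplane }\omega\}.
\]
This variety is empty if $g=2$, and is a $\PP^{g-3}$-bundle over an open subset of $C\times Y$ otherwise. Hence $O$ consists of at most one $\mathfrak G$-orbit. As $\mu$ is not constant, some pair satisfies $\kappa(x)=h(y)$. The point $y$ lies over the generic point of $Y$, so $h(Y)=\kappa(C)$. If $C$ is not hyperelliptic, we put $f=\kappa^{-1}\circ h$.

Suppose that $C$ is hyperelliptic. Then $O$ is stable under $\iota$, so $\mu$ vanishes on $O$. The complement of $O$ is the geometric generic fiber over $P$ of a $\PP^{g-2}$-bundle over $C\times_{\kappa(C)}Y$. If this last curve were irreducible, the complement would be a single $\iota$-stable orbit, and $\mu$ would vanish on it too. So the double cover $C\times_{\kappa(C)}Y\to Y$ is reducible. Either component is the graph of a morphism $f:Y\to C$ with $h=\kappa\circ f$.
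\end{secnumber}

\begin{secnumber}
Finally we compare $\alpha$ with $f^*$. As $h=\kappa\circ f$, we have $I'=f^{-1}(D)\sqcup f^{-1}(D')$. The stabilizer $\mathfrak G_D$ of $D$ is $\Gal(F'/\bC(\Sigma))$. It acts transitively on $f^{-1}(D)$, since the variety of pairs $(y,D)$ with $f(y)\in D$ is the image of $Y\times\Sym^{g-2}C$, and so is irreducible. It is also the stabilizer of $D'$, so it acts transitively on $f^{-1}(D')$.

Let $m'$ and $m''$ be the means of the $m_j$ over these two orbits. Average \eqref{eq:relation} over $\mathfrak G_D$. Using $\sum_{f(y)=x}y^*\eta=x^*\Tr_f\eta$ and the equality in \eqref{eq:abel}, we find
\[
(m'-m'')\sum_{i=1}^{g-1}x_i^*\Tr_f\eta=2\sum_{i=1}^{g-1}x_i^*(\alpha^t\eta)
\]
for all $\eta$. Hence $\alpha^t=r\Tr_f$ with $r=(m'-m'')/2$. This means that $\alpha=rf^*$, and $r\ne0$ because $\alpha\ne0$. \hfill\qed
\end{secnumber}

\section{Proof of the Torelli theorem}\label{s:torelli}

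\subsection{A family of uniformizing representations}

\begin{secnumber}\label{sss:extensions}
The space $H=\rH^1_v(C,\nu^*T_C)$ has dimension $3g-2$, and $\HT:H\to\bC$ is surjective with kernel $\rH^1(C,T_C)$. A class $e\in H$ defines an extension
\[
0\to\nu^*L^{-1}\xrightarrow{\ \sigma\ }V_e\to\nu^*L\to0.
\]
By \ref{sss:canonical}(c), its canonical Higgs field is
\begin{equation}\label{eq:theta-e}
\theta_{V_e}=\HT(e)\,n_e,\qquad n_e:V_e\to\nu^*L\simeq\nu^*(L^{-1}\otimes\Omega_C)\xrightarrow{\ \sigma\ }V_e\otimes\nu^*\Omega_C.
\end{equation}
By \cite[Proposition 2.2.3]{XZ} and its proof, liftings of $C$ correspond bijectively to classes $e$ with $\HT(e)=1$. For the lifting $e$, the uniformizing Higgs bundle corresponds to $V_e$. Rescaling $e$ does not change $V_e$ or its subbundle. So we may regard the space of liftings as the complement of the hyperplane $\HT=0$ in the projective space $\PP(H)$ of lines in $H$.
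\end{secnumber}

\begin{secnumber}\label{sss:eD}
Let $D\in\Sigma$. There are sections $a$ of $L\otimes M_D$ and $b$ of $L\otimes M_D^{-1}$, with divisors $D$ and $D'$, such that $ab=\omega_D$. They have no common zero, so we get an exact sequence
\[
0\to L^{-1}\xrightarrow{(a,b)}M_D\oplus M_D^{-1}\xrightarrow{(-b,a)}L\to0.
\]
It does not split, as the middle term is semi-stable. Its class defines a point $e_D\in\PP(H)$ with $\HT(e_D)=0$, which depends algebraically on $D$. Up to a non-zero scalar,
\begin{equation}\label{eq:nD}
n_{e_D}=\begin{pmatrix}-ab&a^2\\-b^2&ab\end{pmatrix}.
\end{equation}
If $\chi_D$ is the character of $M_D$, then $V_{e_D}$ comes from $\chi_D\oplus\chi_D^{-1}$.
\end{secnumber}

\begin{secnumber}\label{sss:family}
Fix $D_0\in\Sigma(\bC)$. Identify an affine chart of $\PP(H)$ containing $e_{D_0}$ with an affine hyperplane of $H$. The $V_e$ form a $v$-vector bundle on the product of $C$ with this chart.

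By \cite[Theorem 9.2.1]{HX24}, the stack of rank two representations of $\pi_1(C)$ is open in the stack of rank two $v$-vector bundles on $C$. So there is a polydisc $B$ of dimension $3g-3$ around $e_{D_0}$ over which our bundle comes from a family
\[
\rho_B:\pi_1(C)\to\SL_2(\OO(B)).
\]
Here we have chosen a basis along the base point of $C$. The determinant is trivial because $\det V_e$ is trivial and $\rho\mapsto V_\rho$ is fully faithful. We put
\[
G=\rho_B(\pi_1(C)),\qquad U=\{e\in B(\bC):\HT(e)\ne0\},\qquad W=\{D\in\Sigma(\bC):e_D\in B\}.
\]
The group $G$ is profinite, and each $\rho_e$ is a representation of $G$. The set $U$ is a non-empty open set of liftings, and $\rho_e$ is the uniformizing representation of $e\in U$. The set $W$ is open and non-empty.
\end{secnumber}

\begin{secnumber}\label{sss:cocycle}
Let $D\in W$. By full faithfulness, $\rho_{e_D}=\chi_D\oplus\chi_D^{-1}$ in a suitable basis. Choose a disc $t\mapsto e_D+t\dot e$ in $B$ with $\HT(\dot e)\ne0$. The derivative of $\rho_B$ along this disc is a cocycle on $G$, of the form
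\[
u_D=\begin{pmatrix}u_D^0&u_D^+\\u_D^-&-u_D^0\end{pmatrix},\qquad u_D^0\in\Hom(G,\bC).
\]
Lemma~\ref{l:derivative} and \eqref{eq:theta-e} show that $\HT(u_D)=\HT(\dot e)\,n_{e_D}$. Comparing diagonal entries with \eqref{eq:nD}, we get
\begin{equation}\label{eq:u0}
\HT(u_D^0)\in\bC^\times\omega_D.
\end{equation}
\end{secnumber}

\begin{lemma}\label{l:H1}
The classes $\log\chi_D$ for $D\in W$ span $\rH^1(C,\OO)$. Moreover, $\rH^1(G,\Qp)=\rH^1(C,\Qp)$.
\end{lemma}

\begin{proof}
We have $\log\chi_D=\log M_D$ by Lemma~\ref{l:character}. If a differential $\zeta$ annihilates all these classes, differentiation gives $\sum_{i=1}^{g-1}x_i^*\zeta=0$. Hence $\zeta=0$ by \eqref{eq:abel}.

The subspace $\Hom(G,\bC)$ of $\Hom(\pi_1(C),\bC)$ therefore contains $\rH^1(C,\OO)$. By \eqref{eq:u0}, its image under $\HT$ contains all $\omega_D$ with $D\in W$. These span $\rH^0(C,\Omega_C)$, since $\Sigma\to P$ is \'etale. We conclude by \eqref{eq:HTfil}.
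\end{proof}

\subsection{The Torelli theorem for the family}

Let $Y$ be smooth and projective over $\bC$. By Lemma~\ref{l:H1}, a homomorphism $\varphi:\pi_1(Y)\to G$ induces a map $\varphi^*:\Hom(\pi_1(C),\bC)\to\Hom(\pi_1(Y),\bC)$.

\begin{theorem}\label{t:family}
Suppose that $\rho_e\circ\varphi$ is nilpotent for every $e\in B(\bC)$.

\textnormal{(i)} The map $\varphi^*$ respects the filtrations \eqref{eq:HTfil}. So it induces maps
\[
\alpha:\rH^1(C,\OO)\to\rH^1(Y,\OO),\qquad\beta:\rH^0(C,\Omega_C)\to\rH^0(Y,\Omega_Y).
\]

\textnormal{(ii)} If $\alpha$ and $\beta$ are non-zero, then $\alpha=rf^*$ for a non-constant morphism $f:Y\to C$ and some $r\in\mathbb Q^\times$. The morphism $f$ is unique, up to $\iota$ in the hyperelliptic case.
\end{theorem}

\begin{proof}
(i) Let $D\in W$. The Higgs field of $\rho_{e_D}\circ\varphi$ is diagonal and nilpotent, so it vanishes. By Lemma~\ref{l:character}(i), $\varphi^*\log\chi_D$ lies in $\rH^1(Y,\OO)$. Now apply Lemma~\ref{l:H1}.

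(ii) Suppose first that $Y$ is a curve. By Lemma~\ref{l:character}(ii), $\chi_D\circ\varphi$ defines a line bundle $N_D$ of degree zero on $Y$, with $\log N_D=\alpha(\log M_D)$. Apply Lemma~\ref{l:derivative} to the family $\rho_{e_D+t\dot e}\circ\varphi$. The determinant of its Higgs field vanishes for all $t$, and the coefficient of $t^2$ gives $\det\HT(\varphi^*u_D)=0$. By \eqref{eq:u0},
\[
\HT(\varphi^*u_D)=\begin{pmatrix}c\,\beta(\omega_D)&s_+\\s_-&-c\,\beta(\omega_D)\end{pmatrix},\qquad c\in\bC^\times,\quad s_\pm\in\rH^0(Y,N_D^{\pm2}\otimes\Omega_Y).
\]
Hence
\[
s_+s_-=-c^2\beta(\omega_D)^2.
\]
If $\beta(\omega_D)\ne0$, put $\Delta=\dv(s_+)-\dv\beta(\omega_D)$. Then $\OO(\Delta)\simeq N_D^2$, and $\Delta$ lies between $-\dv\beta(\omega_D)$ and $\dv\beta(\omega_D)$. Proposition~\ref{p:relation} gives $f$ and $r$.

Now let $\dim Y\ge2$, and let $Y_1\subset Y$ be a smooth complete intersection curve. By the Lefschetz theorem, $\Pic^0(Y)\to\Pic^0(Y_1)$ is a closed immersion, and restriction to $Y_1$ is injective on regular $1$-forms. So the case of curves gives $f_1:Y_1\to C$ with $\alpha=r_1f_1^*$. Embed $C$ in its Jacobian $J$. The tangent map of $f_1^*:J\to\Pic^0(Y_1)$ has image in $\rH^1(Y,\OO)$, so $f_1^*$ factors through $\Pic^0(Y)$. By duality, $f_1$ extends to a morphism $a_1:Y\to J$.

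We claim that $a_1(Y)=C$. Any other such curve $Y_2$ gives $r_2$ and $a_2$, and the induced homomorphisms $J\to\Pic^0(Y)$ satisfy $r_1a_1^*=r_2a_2^*$. So there are non-zero integers $n,n'$ such that $[n](a_1(Y_2))$ is a translate of $[n'](C)$. For fixed $n,n'$, consider the tuples in $J^{g+1}$ whose images under $[n]$ lie on a common translate of $[n'](C)$. They form a closed subset of dimension at most $g+(g+1)$. Any $g+1$ points of $Y$ lie on some $Y_2$, so these countably many subsets cover $a_1(Y)^{g+1}$. As $\bC$ is uncountable, $\dim a_1(Y)<2$. This proves the claim, and we take $f=a_1$.

For uniqueness, suppose $rf^*=r'f'^*$ on $\rH^1(C,\OO)$. The same relation then holds between the homomorphisms of Picard varieties, between their duals, and so on regular differentials. Hence $\kappa\circ f=\kappa\circ f'$.
\end{proof}

\subsection{Generic liftings}

\begin{secnumber}\label{sss:test}
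A \textit{test function of dimension $m$} is a pair $(T,\Phi)$ of the following kind. The space $T=\Spa(A,A^+)$ is an affinoid perfectoid object in the pro-\'etale site of an $m$-dimensional rigid space over $\bC$, and $\Phi\in\OO(T\times B)=A\,\widehat\otimes\,\OO(B)$. For $m=0$, we may take $T$ to be any profinite set. A point $s$ of the Berkovich spectrum $\mathcal M(A)$, with completed residue field $\mathscr H(s)$, gives a function $\Phi_s$ on $B_{\mathscr H(s)}$.

We say that $(e_1,\dots,e_k)\in B(\bC)^k$ \textit{detects} $\Phi$ if, for every $s\in\mathcal M(A)$,
\[
\Phi_s(e_1)=\dots=\Phi_s(e_k)=0\quad\Longrightarrow\quad\Phi_s=0.
\]
\end{secnumber}

\begin{lemma}\label{l:generic}
If $k>m$, the tuples which do not detect $\Phi$ form a countable union of closed nowhere dense subsets of $B(\bC)^k$.
\end{lemma}

\begin{proof}
The set of $s$ with $\Phi_s\ne0$ is a countable union of compact sets $Q=\{|c|\ge|p|^j\}$, where $c\in A$ is a Taylor coefficient of $\Phi$. Fix $Q$. In $\mathcal M(A\,\widehat\otimes\,\OO(B^k))$, consider the compact set of points over $Q$ at which the $k$ pullbacks of $\Phi$ vanish. Its image $Z_Q$ in the Berkovich space of $B^k$ is closed. The tuples which do not detect $\Phi$ are the $\bC$-points of the sets $Z_Q$. We must show that $Z_Q$ does not contain all $\bC$-points of a polydisc in $B^k$.

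For an extension $K'/K$ of valued fields, let $d(K'/K)$ be the residual transcendence degree plus the rational rank of $|K'^\times|/|K^\times|$. This number is additive in towers and vanishes for completed algebraic extensions. At a point of a $K$-affinoid space, it is at most the dimension of the space \cite[\S~9.1]{Ber90}.

Put $n=\dim B$, and let $w$ be a point of the compact set above, lying over $s\in Q$. We have $d(\mathscr H(s)/\bC)\le m$. Since $\Phi_s\ne0$, the point $w$ lies on a product of $k$ hypersurfaces of $B_{\mathscr H(s)}$. Hence
\[
d(\mathscr H(w)/\bC)\le m+k(n-1)<kn.
\]
The Gauss point of a polydisc in $B^k$ has $d=kn$, so it is not in $Z_Q$. It lies in the closure of the $\bC$-points of that polydisc, and the lemma follows.
\end{proof}

\begin{secnumber}\label{sss:list}
We now fix a countable list of test functions, of three types.

(1) We take $T=G$, and for $\Phi$ an entry of the matrix $\gamma-1$, where $\gamma\in G$. These have dimension zero.

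(2) Let $S$ be a smooth affine variety over $\overline{\mathbb Q}\subset\Qpb$. Let $\mathcal Y\to S$ be a smooth projective morphism with connected fibers, equipped with a section $y$ and a vertical tangent vector $v$ along $y$. There are countably many such data. Let $\Pi$ be the fundamental group of a geometric fiber. As there is a section, the sequence
\[
1\to\Pi\to\pi_1(\mathcal Y_{\bC})\to\pi_1(S_{\bC})\to1
\]
is exact \cite[XIII, 4.3 and 4.4]{SGA1}. Let $\wt S$ be the universal pro-finite-\'etale cover of $S_{\bC}$. Then $\mathcal Y\times_S\wt S$ carries a $\Pi$-torsor which restricts to the universal cover of each fiber.

We use countably many spaces $T'\to\wt S$, of two kinds. The first are compact subsets of $S(K)$, for finite extensions $K/\Qp$ over which $S$ is defined, chosen to cover $S(\Qpb)$. They are profinite sets. They lift to $\wt S$, because finite \'etale covers of a profinite set split and $\wt S$ is a countable tower. The second are affinoid perfectoid objects of the pro-\'etale site of $S_{\bC}$ which map to $\wt S$ and cover $S_{\bC}$.

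As $\Pi$ is topologically finitely generated, $\Hom(\Pi,G)$ is a profinite set. Put $T=T'\times\Hom(\Pi,G)$. The tautological homomorphism $\Pi\to\SL_2(\OO(T\times B))$ and the $\Pi$-torsor define a $v$-vector bundle $V$ on $\mathcal Y_T\times B$. We take for $\Phi$ the function $\det\theta_V(v)$ along $y$. By \ref{sss:canonical}(a), its value at a $\bC$-point $(t,\varphi,e)$ is the quadratic differential $\det\theta_{\rho_e\circ\varphi}$ of $\mathcal Y_t$ evaluated on $v_t$. These test functions have dimension $0$ for the first kind, and $\dim S$ for the second.

(3) On $\wt C\times B$, the inclusion $\sigma$ of \ref{sss:extensions} is a map $L^{-1}\to\OO^{\oplus2}$. After trivializing $L$ locally, put
\[
\delta(\wt x,\wt x')=\det\bigl(\sigma(\wt x),\sigma(\wt x')\bigr).
\]
We take $\Phi=\delta$ on finitely many affinoid perfectoid objects covering $\wt C\times\wt C$. These have dimension two. If $C$ is defined over $\Qpb$, we also take $\Phi=\delta$ on countably many profinite sets covering the preimage of $C(\Qpb)^2$. These have dimension zero.

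We call a tuple in $U^k$ \textit{generic} if it detects every test function of dimension $<k$ in this list. By Lemma~\ref{l:generic} and Baire's theorem, the generic tuples form a dense $G_\delta$ subset of $U^k$. This is the subset in Theorems~\ref{t:one} and \ref{t:many}.
\end{secnumber}

\begin{proof}[Proof of Theorem~\ref{t:one}\textnormal{(i), (ii)}]
Let $e\in U$ be generic. By the functions of type (1), $\rho_e:G\to\Gamma$ is injective, so it is an isomorphism of profinite groups. The assertion on $\rH^1$ is therefore Lemma~\ref{l:H1}.

Let $Y$ be smooth and projective over $\Qpb$, and let $\varphi:\pi_1(Y)\to\Gamma=G$ be nilpotent. Each tangent vector $v$ of $Y$ defined over $\Qpb$ occurs in a test function of type (2) and dimension zero. Hence $\det\theta_{\rho_{e'}\circ\varphi}$ vanishes on $v$ for every $e'\in B(\bC)$. These vectors are Zariski dense in the tangent bundle of $Y_{\bC}$. So every $\rho_{e'}\circ\varphi$ is nilpotent, and Theorem~\ref{t:family} applies. Note that a non-constant morphism $Y_{\bC}\to C_{\bC}$ is defined over $\Qpb$, as there are only finitely many of them.

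(i) Suppose that $Y$ is a curve of genus $g'\le2g-2$ and that $\varphi$ has open image. Then $\varphi^*$ is injective, so $\alpha\ne0$. Its image has dimension $2g>g'$, so it is not contained in $\rH^1(Y_{\bC},\OO)$, and $\beta\ne0$. We obtain a non-constant $f:Y\to C$. If $\deg f\ge2$, the Riemann--Hurwitz formula gives $g'\ge2g-1$. So $f$ is an isomorphism.

(ii) If $f:Y\to C$ is non-constant, then $\rho_e\circ f_*$ is nilpotent and has non-zero degree. Conversely, let $\varphi$ have non-zero degree on a curve $Y'$. Compute $\vartheta$ over $\bC$, with a symplectic basis in which the $u_i$ span $\rH^1(C_{\bC},\OO)$. If $\alpha=0$, then $\varphi^*\vartheta=0$. If $\beta=0$, all $\varphi^*u_i$ and $\varphi^*v_i$ restrict into the isotropic subspace $\rH^1(Y'_{\bC},\OO)$, and again the degree vanishes. So $\alpha$ and $\beta$ are non-zero, and we conclude by Theorem~\ref{t:family}(ii).
\end{proof}

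\begin{proof}[Proof of Theorem~\ref{t:many}\textnormal{(i)}]
For a generic tuple, we again have $G\simeq\Gamma$. The moduli stack of pointed curves of genus $g$ has an \'etale cover by smooth affine varieties $S$ of dimension $3g-2$, on which the tangent line at the marked point has a generator $v$. Since $k>3g-2$, the tuple detects all test functions of type (2) attached to them. Each point of $C'(\bC)$ occurs in one of these families. So if $\varphi:\pi_1(C')\to G$ has nilpotent components, then $\rho_e\circ\varphi$ is nilpotent for all $e\in B(\bC)$. We conclude as in (i) above.
\end{proof}

\subsection{Comments}

\begin{secnumber}\label{sss:shimura}
Theorem~\ref{t:one}(i) does not hold for all liftings. Let $C$ be a compact Shimura curve of sufficiently small level, attached to a quaternion algebra over $\mathbb Q$ which is split at $p$. For the canonical lifting and a suitable $L$, the representation $\rho$ is the usual local system \cite[\S~4.3]{XZ}, and its image $\Gamma$ is open in $\SL_2(\mathbb Z_p)$.

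Let $\ell>p+1$ be a prime. Then $\Gamma$ has no quotient of order $\ell$. So on each connected \'etale $\mathbb Z/\ell$-cover of $C$, the restriction of $\rho$ is a uniformizing representation with image $\Gamma$. These covers have the same genus, and there are at least $\ell^{2g-1}$ of them. By the Hurwitz bound, the automorphism group of each has at most $168(g-1)$ subgroups of order $\ell$. So a given curve occurs only boundedly often among them, and for large $\ell$ they are not all isomorphic.
\end{secnumber}

\begin{secnumber}
The condition on the degree in Theorem~\ref{t:one}(ii) cannot be replaced by surjectivity. The fundamental group of a Mumford curve $Y$ of genus $2g$ surjects onto the profinite completion of its Schottky group, and hence onto $\Gamma$. The resulting cover splits locally for the analytic topology, so its Higgs field is zero. But a general such $Y$ has no non-constant map to $C$.
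\end{secnumber}

\section{Injectivity of the Hodge--Tate map}\label{s:HT}

Let $\bC'/\bC$ be complete and algebraically closed. For $e\in B(\bC)$ and $\wt x\in\wt C(\bC')$, let $z_e(\wt x)\in\PP^1(\bC')$ be the line spanned by $\sigma(\wt x)$. Then $z_e(\gamma\wt x)=\rho_e(\gamma)z_e(\wt x)$. For $e\in U$, this is the Hodge--Tate map of \cite{XZ}, written with lines in place of quotients.

\subsection{Separation of points by the family}

\begin{prop}\label{p:separation}
Let $\wt x,\wt x'\in\wt C(\bC')$ lie over distinct points $x,x'\in C(\bC')$. Suppose that $z_e(\wt x)=z_e(\wt x')$ for all $e\in B(\bC)$. Then $C$ is hyperelliptic, and $x,x'$ are Weierstrass points.
\end{prop}

\begin{proof}
Let $J'$ be the generalized Jacobian of $C_{\bC'}$ with modulus $x+x'$ \cite[Chapter V]{Ser59}. It classifies line bundles $M$ of degree zero with an isomorphism $M_x\simeq M_{x'}$. It is an extension of the Jacobian by $\mathbb G_m$, and its invariant differentials are identified with the sections of $\Omega_C(x+x')$.

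Let $M$ be a line bundle of degree zero on $C$. It comes from a character, so $\wt x$ and $\wt x'$ trivialize $M_x$ and $M_{x'}$. This defines a homomorphism $\psi:\Pic^0(C)(\bC)\to J'(\bC')$. Suppose that $M=\exp(c)$ with $c$ small. With the notation of the proof of Lemma~\ref{l:character}, the transition functions of $M$ are $\exp(F_i-F_j)$. The isomorphism $M_x\simeq M_{x'}$ is $\exp(F_i(\wt x)-F_{i'}(\wt x'))$, for charts $i$ and $i'$ containing $x$ and $x'$. Thus $\psi(\exp c)=\exp(\lambda(c))$, for a $\bC$-linear map $\lambda:\rH^1(C,\OO)\to\Lie J'$ lifting the inclusion in $\rH^1(C_{\bC'},\OO)$. The image of $\lambda$ spans a complement to $\Lie\mathbb G_m$. So it is annihilated by a differential $\tau$ with residues $1$ at $x$ and $-1$ at $x'$.

Let $D\in W$ be such that $\omega_D$ does not vanish at $x$ or $x'$. By \ref{sss:eD}, $z_{e_D}(\wt x)=[a(\wt x):b(\wt x)]$. The hypothesis therefore says that the rational section $a/b$ of $M_D^2$ is compatible with the isomorphism of fibers. In other words,
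\[
2\psi(M_D)=[D-D']\quad\text{in }J'(\bC').
\]
Restrict to a small polydisc of such divisors $D$, on which $M_D=M_{D_1}\otimes\exp(c)$ with $c$ analytic and small. After base change to $\bC'$, both sides extend to analytic maps from this polydisc to $J'$. They agree on $\bC$-points, so they are equal. The pullback of $\tau$ by the left side vanishes. Writing $D=x_1+\dots+x_{g-1}$ and $D'=x_g+\dots+x_{2g-2}$, we obtain
\begin{equation}\label{eq:third}
\sum_{i=1}^{g-1}x_i^*\tau=\sum_{i=g}^{2g-2}x_i^*\tau.
\end{equation}
This is an identity between rational differentials on the irreducible variety $\Sigma_{\bC'}$.

Suppose that $C$ is not hyperelliptic. A general differential vanishing at $x$ has simple zeros and does not vanish at $x'$. By \ref{sss:Sigma}, some $g-1$ of its zeros, including $x$, form a point of $\Sigma_{\bC'}$. Near this point exactly one term of \eqref{eq:third} has a pole, which is a contradiction.

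So $C$ is hyperelliptic, and $D'=\iota D$. As $x_1,\dots,x_{g-1}$ vary independently, \eqref{eq:third} gives $\tau=\iota^*\tau$. Comparing residues, we find $\iota x=x$ and $\iota x'=x'$.
\end{proof}

\subsection{The Hodge--Tate map of a generic lifting}

\begin{proof}[Proof of Theorem~\ref{t:one}\textnormal{(iii)}]
Let $e\in U$ be generic, and let $x\ne x'$ in $C(\Qpb)$ have the same image in $\Gamma\backslash\PP^1(\bC)$. They have lifts with $z_e(\wt x)=z_e(\wt x')$, so $\delta(\wt x,\wt x')$ vanishes at $e$. By \ref{sss:list}(3), it vanishes on $B$. Now apply Proposition~\ref{p:separation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}\textnormal{(ii), (iii)}]
Since $k\ge3$, a generic tuple detects the test functions of type (3) and dimension two. So if $\wt x,\wt x'\in\wt C(\bC')$ have the same image under $\pi_{\HT}$, then
\begin{equation}\label{eq:same}
z_e(\wt x)=z_e(\wt x')\qquad\text{for all }e\in B(\bC).\tag{$*$}
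\end{equation}

(ii) The map $C^{\mathrm{Berk}}\to\Gamma\backslash\mathfrak H$ is a continuous surjection of compact Hausdorff spaces, so it suffices to prove that it is injective. Two points with the same image have lifts to $\wt C^{\mathrm{Berk}}$ which map to the same point $w\in\mathfrak H$. Embed the residue fields of these lifts in a common field $\bC'$ over $\mathscr H(w)$. We obtain $\bC'$-points satisfying \eqref{eq:same}. By Proposition~\ref{p:separation}, they lie over the same point of $C$.

(iii) Lift the two points to $\wt x,\wt x'\in\wt C(\bC')$, so that \eqref{eq:same} holds. The image $x$ of $\wt x$ is not defined over $\bC$, so it is not a Weierstrass point. By Proposition~\ref{p:separation}, $\wt x'=\gamma\wt x$ for some $\gamma\in\pi_1(C)$. Suppose that $\rho_B(\gamma)\ne\pm1$. Then $\rho_e(\gamma)$ is not scalar for $e$ in a dense subset of $B(\bC)$. For these $e$, the line $z_e(\wt x)$ is an eigenline of $\rho_e(\gamma)$, and so it is defined over $\bC$.

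Let $t$ be the value at $x$ of a non-constant rational function on $C$. We may replace $\bC'$ by the completed algebraic closure of $\bC(t)$, over which $\wt x$ is defined. Choose $\epsilon\in\bC^\times$ with $|\epsilon|$ smaller than the distance from $t$ to $\bC$. Then $t\mapsto t+\epsilon$ is an isometry of $\bC(t)$, and it extends to an isometric automorphism $\varsigma$ of $\bC'$ over $\bC$. We have $\varsigma(x)\ne x$. On the other hand, $z_e(\varsigma(\wt x))=z_e(\wt x)$ for a dense set of $e$, and hence for all $e$. This contradicts Proposition~\ref{p:separation}.
\end{proof}

\end{document}
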